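\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\Dt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\dl}{\underline d}
\newcommand{\du}{\overline d}

\begin{document}

\title[A short proof of global wellposedness]{A short proof of global wellposedness for triangular Reaction-Advection-Anisotropic-Diffusion Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Bothe, Fischer, Pierre and Rolland on global bounded solutions of reaction-advection-anisotropic-diffusion systems with triangular structure. After a rescaling of the concentrations, the $L^p$-estimates follow from one explicit Lyapunov function: a combination of the $p$-th powers of the $\ell^1$-, $\ell^2$- and $\ell^p$-norms. Its Hessian is diagonal up to two terms of rank one, and its compatibility with the diffusion comes down to the inequality $s\le 1+s^{p/2-1}$. This replaces both the duality method of the original proof and the multinomial energies of later work. The diffusion tensors need only be bounded, measurable and elliptic. The proof also covers velocities which are unbounded in time, a case left open for anisotropic diffusion in the original paper.
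\end{abstract}
\maketitle

\section{Introduction}

The molar concentrations $c_1,\dots,c_P$ in a reacting mixture obey the balance equations
\[
\pa_tc_i+\divv(-D_i\nabla c_i+c_iu_i)=f_i .
\]
The tensor $D_i(t,x)$ accounts for diffusion and dispersion, the velocity $u_i(t,x)$ for convection and migration, and $f_i$ for the reactions. In porous media or electrolytes, the transport coefficients differ from one species to another. A bound on the total mass is then no guarantee against blow-up \cite{PS}, and more structure is needed.

The basic example of such a structure is the conversion of one species into another,
\begin{equation}\label{model}
f_1=-h(c_1,c_2),\qquad f_2=h(c_1,c_2),
\end{equation}
where $h\ge0$ grows polynomially and $h(0,\cdot)=0$. It is called \emph{triangular} because $f_1$ and $f_1+f_2$ have linear upper bounds, although $f_2$ need not have one. For constant diffusivities, global existence for triangular systems goes back to \cite{HMP,Mo}; see the survey \cite{Pi}. Bothe, Fischer, Pierre and Rolland \cite[Theorem 1]{BFPR} proved it for variable tensors and unbounded velocities. They apply the maximal regularity theory of \cite{DHP} to a dual problem, freeze its boundary coefficients on short time intervals, and estimate traces in the dual of a fractional Sobolev space. Their theorem is the subject of this paper.

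The simplest approach known to us uses polynomial Lyapunov functions instead. It originates with Malham and Xin \cite{MX} and Kouachi \cite{Ko}, and was extended to many species in \cite{AK,MT}. The work closest to the present one is that of Fitzgibbon, Morgan, Tang and Yin \cite{FMTY}, who treat bounded measurable tensors by means of
\begin{equation}\label{multi}
\sum_{\beta_1+\dots+\beta_P=p}\frac{p!}{\beta_1!\cdots\beta_P!}\prod_{i=1}^P\theta_i^{\beta_i^2}c_i^{\beta_i}.
\end{equation}
The same functional is used in more recent papers such as \cite{STY,AM}. One differentiates it with the help of multi-index identities and reduces the diffusion terms to the positivity of a block matrix. The $\theta_i$ are then chosen one after another so that diffusion and reaction are both controlled, monomial by monomial. The theorems of \cite{FMTY} concern bounded drifts with Dirichlet conditions, or Robin conditions without drift, so they do not contain the theorem of \cite{BFPR}. They do allow slightly superlinear bounds in the triangular condition, which we do not consider.

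We keep the idea of a homogeneous Lyapunov function, but separate the two tasks performed by \eqref{multi}. In example \eqref{model}, the reactions contribute $(\eps\,\pa_2H-\pa_1H)h$ to the time derivative of $H(c_1,\eps c_2)$. For small $\eps$, this is nonpositive for \emph{every} $H$ whose partial derivatives are positive and comparable to each other. A similar statement holds for all triangular systems. So $H$ can be chosen without looking at the reactions, and it turns out that
\begin{equation}\label{three}
\Big(\sum_iy_i\Big)^p+4K\Big(\sum_iy_i^2\Big)^{p/2}+(2K)^{p/2}\sum_iy_i^p
\end{equation}
will do, with one explicit constant $K$. The first term makes the partial derivatives comparable. The second provides dissipation in every component, and the third absorbs the cross terms created by the second. The verification takes a few lines (Lemma~\ref{lem:H}).

The function \eqref{three} and its use together with a rescaling are, to our knowledge, new. The other ingredients are known. Lemma~\ref{lem:f} is a variant of an observation of Morgan and Tang \cite[Lemma 2.2]{MT} on weighted sums of the $f_i$. Inequality \eqref{hess} is a quantitative form of the diffusive convexity of \cite{FHM}. The step from $L^p$ to $L^\infty$ is the level set method of De Giorgi and Stampacchia \cite{St,LSU}, and the uniqueness argument is the one in \cite{BFPR}. All of these are proved below. We only quote the $L^2$-theory of linear parabolic equations, the Sobolev and Aubin--Lions embeddings, and Schauder's fixed point theorem.

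\section{Main Results}

Let $\Omega\subset\R^N$ be a bounded open set with Lipschitz boundary and outer normal $\nu$. Put $Q_T=(0,T)\times\Omega$ and $\R_+=[0,\infty)$. We write $|\cdot|$ for Euclidean norms and $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. The space $V=W^{1,2}(\Omega)$ is normed by $\|w\|_V^2=\|w\|_2^2+\|\nabla w\|_2^2$. The system under study is
\begin{equation}\label{sys}
\left.
\begin{array}{rcll}
\pa_tc_i+\divv(-D_i\nabla c_i+c_iu_i)&=&f_i(t,x,c)&\text{on }(0,\infty)\times\Omega,\\[1mm]
(-D_i\nabla c_i+c_iu_i)\cdot\nu&=&0&\text{on }(0,\infty)\times\pa\Omega,\\[1mm]
c_i(0,\cdot)&=&c_i^0&\text{on }\Omega,
\end{array}\right\}
\end{equation}
for $i=1,\dots,P$. The following is assumed for every $T>0$, with constants that may depend on $T$.
\begin{enumerate}
\item[\bf(H1)] $c^0\in L^\infty(\Omega;\R_+^P)$.
\item[\bf(H2)] The $N\times N$ matrices $D_i$ are measurable, and there are $0<\dl\le\du$ with $D_i\xi\cdot\xi\ge\dl|\xi|^2$ and $|D_i\xi|\le\du|\xi|$ on $Q_T$ for all $\xi\in\R^N$.
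\item[\bf(H3)] $u_i\in L^\infty(0,T;L^r(\Omega)^N)$ for some $r>\max\{2,N\}$.
\item[\bf(H4)] $f:Q_T\times\R^P\to\R^P$ is measurable in $(t,x)$ and continuous in $y$, and $f_i(t,x,y)\ge0$ if $y\in\R_+^P$ and $y_i=0$.
\item[\bf(H5)] For some $b\in\R_+^P$ and some lower triangular matrix $Q=[q_{ij}]$ with all $q_{ii}>0$,
\[
Qf(t,x,y)\le\Big(1+\sum_jy_j\Big)b\quad\text{on }Q_T\times\R_+^P.
\]
\item[\bf(H6)] For some $C_f,\gamma>0$, one has $|f_i(t,x,y)|\le C_f(1+|y|^\gamma)$ on $Q_T\times\R_+^P$.
\end{enumerate}
For uniqueness we also use the usual Lipschitz condition.
\begin{enumerate}
\item[\bf(L)] $f(t,x,\cdot)$ is Lipschitz continuous on bounded sets, uniformly in $(t,x)\in Q_T$.
\end{enumerate}

As in \cite{BFPR}, we call $c$ a \emph{global weak solution} if, for all $T$ and $i$,
\[
c_i\in C([0,T];L^2(\Omega))\cap L^\infty(Q_T)\cap L^2(0,T;V)
\]
and, for all $\psi\in C^\infty(\overline{Q_T})$ with $\psi(T)=0$,
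\begin{equation}\label{weak}
-\int_\Omega c_i^0\psi(0)+\int_{Q_T}\big(-c_i\pa_t\psi+(D_i\nabla c_i-c_iu_i)\cdot\nabla\psi\big)=\int_{Q_T}f_i(t,x,c)\psi .
\end{equation}

\begin{theorem}\label{main}
Assume {\bf(H1)--(H6)}. Then \eqref{sys} has a global nonnegative weak solution. For each $T>0$, every such solution satisfies
\begin{equation}\label{est}
\|c\|_{L^\infty(Q_T)^P}+\|c\|_{L^2(0,T;V)^P}+\|\pa_tc\|_{L^2(0,T;V')^P}\le C,
\end{equation}
where $C$ depends only on
\begin{equation}\label{data}
\Omega,\ T,\ \|c^0\|_\infty,\ \dl,\ \du,\ r,\ \|u_i\|_{L^\infty(0,T;L^r(\Omega)^N)},\ Q,\ b,\ \gamma,\ C_f .
\end{equation}
Under {\bf(L)}, the weak solution is unique.
\end{theorem}

This contains \cite[Theorem 1]{BFPR}. There, $\pa\Omega$ is $C^2$, $f$ is $C^1$, and the $D_i$ are continuous, symmetric and positive definite with $\nabla D_i\in L^\infty(0,T;L^r(\Omega))$. The constant there also depends on $\nabla D_i$ and on the modulus of continuity of $D_i$. We have made two tacit conventions of \cite{BFPR} explicit: $C$ may depend on $\Omega$, $r$ and $C_f$, and the $C^1$-assumption is understood to provide {\bf(L)}, which is how it enters the uniqueness proof there. Remark~\ref{rem} shows that neither $C_f$ nor the uniformity in {\bf(L)} can be left out.

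To prove Theorem~\ref{main}, we truncate the concentrations at a level $n$ in the advection and reaction terms, and bound the solutions independently of $n$. For large $n$ the truncation is inactive. Thus the coefficients are never smoothed, and no limit $n\to\infty$ is taken.

In \cite[Remark 1]{BFPR}, time integrability of finite order is admitted for scalar diffusivities, and the case of general tensors is left open. The same proof settles it.

\begin{proposition}\label{ext}
Theorem~\ref{main} remains true if, in {\bf(H3)} and \eqref{data}, the space $L^\infty(0,T;L^r(\Omega)^N)$ is replaced by $L^s(0,T;L^r(\Omega)^N)$, where $r,s\in(2,\infty]$ and $\frac2s+\frac{\max\{2,N\}}r<1$.
\end{proposition}

\section{Global existence for a truncated system}

Fix $T>0$. For $n>0$, define $\pi:\R^P\to[0,n]^P$ by $\pi_i(y)=\min\{y_i^+,n\}$, and consider
\begin{equation}\label{trunc}
\pa_tc_i+\divv\big(-D_i\nabla c_i+\pi_i(c)u_i\big)=f_i(t,x,\pi(c))\ \text{ on }Q_T,\qquad c_i(0)=c_i^0,
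\end{equation}
with zero flux through the boundary. The equations are understood in the sense of \eqref{lin} below, in the space
\[
\WW=L^2(0,T;V)\cap W^{1,2}(0,T;V').
\]

\begin{proposition}\label{prop}
Assume {\bf(H1)--(H6)}. For every $n$, System \eqref{trunc} has a solution in $\WW^P$. All its solutions satisfy $0\le c_i\le C_*$, where $C_*$ depends only on \eqref{data}, and in particular not on $n$.
\end{proposition}

We first collect the standard facts that will be used.

\smallskip
\noindent\emph{The space $\WW$.} It embeds continuously into $C([0,T];L^2(\Omega))$ and contains $C^1([0,T];V)$ as a dense subspace \cite[Chapter XVIII]{DL}. It embeds compactly into $L^2(Q_T)$ \cite[Corollary 4]{Si}. If $v\in\WW^m$ and $\Phi\in C^1(\R^m)$ has a Lipschitz gradient, then $\int_\Omega\Phi(v)$ is absolutely continuous in time and
\begin{equation}\label{chain}
\Dt\int_\Omega\Phi(v)=\sum_i\langle\pa_tv_i,\pa_i\Phi(v)\rangle .
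\end{equation}
Indeed, the time integral of \eqref{chain} holds for $v\in C^1([0,T];V)^m$. It extends by density, because $v^k\to v$ in $\WW^m$ implies $\pa_i\Phi(v^k)\to\pa_i\Phi(v)$ weakly in $L^2(0,T;V)$. For bounded $v$, a cut-off shows that any smooth $\Phi$ is allowed.

\smallskip
\noindent\emph{Lions' theorem} \cite[Chapter XVIII]{DL}. Let $D$ be as in {\bf(H2)}, $F\in L^2(Q_T)^N$, $g\in L^2(Q_T)$ and $v^0\in L^2(\Omega)$. There is exactly one $v\in\WW$ such that $v(0)=v^0$ and, for a.e.\ $t$,
\begin{equation}\label{lin}
\langle\pa_tv,\varphi\rangle+\int_\Omega(D\nabla v-F)\cdot\nabla\varphi=\int_\Omega g\varphi\qquad\text{for all }\varphi\in V.
\end{equation}
The linear map $(v^0,F,g)\mapsto v\in\WW$ is bounded in terms of $T,\dl,\du$. For bounded $c\in L^2(0,T;V)^P$ with $f(t,x,c)$ bounded, \eqref{weak} says precisely that $c_i$ is this solution for the data $D_i$, $c_iu_i$, $f_i(t,x,c)$, $c_i^0$. To see this, take $\psi=\eta(t)\varphi(x)$ in one direction and integrate by parts in time in the other.

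\smallskip
\noindent\emph{Sobolev's inequality.} We may assume $r<\infty$, and we fix exponents
\[
\max\{2,N\}<\sigma<\rho<r,\qquad\theta=\sigma/r .
\]
Since $V$ embeds into $L^{2\sigma/(\sigma-2)}(\Omega)$,
\begin{equation}\label{sob}
\|hw\|_2\le C\|h\|_\sigma\|w\|_V .
\end{equation}
With H\"older's inequality, this gives
\[
\|hw\|_2\le\big\||h|^{1/\theta}w\big\|_2^\theta\,\|w\|_2^{1-\theta}\le C\|h\|_r\|w\|_V^\theta\|w\|_2^{1-\theta}.
\]
Hence, by Young's inequality, for every $\eta>0$,
\begin{equation}\label{drift}
\|hw\|_2^2\le\eta\|\nabla w\|_2^2+C_\eta\big(1+\|h\|_r^{2/(1-\theta)}\big)\|w\|_2^2 .
\end{equation}

The core of the proof consists of two pointwise lemmas. The first involves only the diffusion, the second only the reactions.

\begin{lemma}\label{lem:H}
Let $p\ge4$ be an even integer, $K=pP^{p/2}\,\du/\dl$, and
\[
H(y)=\frac1p\Big[\Big(\sum_iy_i\Big)^p+4K|y|^p+(2K)^{p/2}\sum_iy_i^p\Big].
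\]
There is $M=M(p,P,K)$ such that, for all $y\in\R_+^P$ and $\xi_1,\dots,\xi_P\in\R^N$,
\begin{gather}
|y|^{p-1}\le\pa_iH(y)\le M|y|^{p-1},\label{grad}\\
\sum_{i,j}\pa_{ij}H(y)\,D_i\xi_i\cdot\xi_j\ge\dl\,|y|^{p-2}\sum_i|\xi_i|^2.\label{hess}
\end{gather}
\end{lemma}

\begin{proof}
By homogeneity we may take $|y|=1$, so that $S=\sum_iy_i$ lies in $[1,\sqrt P]$. Then \eqref{grad} is clear from $\pa_iH=S^{p-1}+4K|y|^{p-2}y_i+(2K)^{p/2}y_i^{p-1}$. Differentiating once more,
\[
\pa_{ij}H=\big[4K+(p-1)(2K)^{p/2}y_i^{p-2}\big]\delta_{ij}+(p-1)S^{p-2}+4K(p-2)y_iy_j .
\]
Put $s_i=2Ky_i^2$. The diagonal term contributes at least $\dl K\sum_i(4+2s_i^{p/2-1})|\xi_i|^2$ to the left-hand side of \eqref{hess}. The other two contribute, in absolute value, at most
\[
p\,\du\Big[P^{p/2-1}\Big(\sum_i|\xi_i|\Big)^2+4K\Big(\sum_iy_i|\xi_i|\Big)^2\Big]\le\dl K\sum_i(1+2s_i)|\xi_i|^2,
\]
by the Cauchy--Schwarz inequality. Since $s_i\le1+s_i^{p/2-1}$ and $K\ge1$, we obtain \eqref{hess}.
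\end{proof}

\begin{lemma}\label{lem:f}
Assume {\bf(H5)} and let $M\ge1$. There is $\eps=\eps(M,Q,b)\in(0,1)$ such that, on $Q_T\times\R_+^P$,
\[
\sum_i\lambda_i\,\eps^if_i(t,x,y)\le\frac1\eps\Big(1+\sum_jy_j\Big)\qquad\text{for all }\lambda\in[1,M]^P.
\]
\end{lemma}

\begin{proof}
Write $W=1+\sum_jy_j$. Row $i$ of {\bf(H5)} gives $f_i^+\le\kappa(W+\sum_{j<i}|f_j|)$ with some $\kappa=\kappa(Q,b)\ge1$. So $g_i=\eps^if_i$ satisfies $g_i^+\le\kappa(W+\eps\sum_j|g_j|)$, and
\[
\sum_i\lambda_ig_i\le\sum_i\big((M+1)g_i^+-|g_i|\big)\le(M+1)P\kappa\Big(W+\eps\sum_j|g_j|\Big)-\sum_j|g_j| .
\]
Take $1/\eps=(M+1)P\kappa$.
\end{proof}

We also need the classical sup bound for a single equation.

\begin{lemma}\label{lem:sup}
Let $v$ solve \eqref{lin}, where $v^0\le B$ and $G(t):=\|F(t)\|_\rho+\|g(t)\|_\rho\le B$ for a.e.\ $t$. Then $v\le C$, with $C$ depending only on $B,\Omega,T,\dl,\sigma,\rho$.
\end{lemma}

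\begin{proof}
The function $\tilde v=e^{-t}v$ solves \eqref{lin} with data $e^{-t}F$, $e^{-t}g$ and the extra term $\int_\Omega\tilde v\varphi$ on the left. For $k\ge B$, put
\[
w=(\tilde v-k)^+,\qquad\mu=\mu(k)=\sup_{0\le t\le T}\big|\{\tilde v(t)>k\}\big| .
\]
Testing with $w$ and using H\"older's inequality on $\{w(t)>0\}$, we find
\[
\frac12\Dt\|w\|_2^2+\min\{1,\dl\}\|w\|_V^2\le G\,\mu^{1/2-1/\rho}\|w\|_V .
\]
By \eqref{sob}, with $h$ the indicator function of that set, $\|w\|_2\le C\mu^{1/\sigma}\|w\|_V$. If $\mu>0$, Young's inequality therefore yields
\begin{equation}\label{ode}
\Dt\|w\|_2^2+a\,\mu^{-2/\sigma}\|w\|_2^2\le C\,G^2\mu^{1-2/\rho},
\end{equation}
with $a,C>0$ independent of $k$. As $w(0)=0$, it follows that $\|w(t)\|_2^2\le C_1\mu^{1+2\delta}$ for all $t$, where $\delta=\frac1\sigma-\frac1\rho>0$ and $C_1>0$. This is also true if $\mu=0$. By Chebyshev's inequality,
\[
(l-k)^2\mu(l)\le C_1\,\mu(k)^{1+2\delta}\qquad\text{for }l>k\ge B .
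\]
Let $k_0=B$ and $k_{j+1}=k_j+\sqrt{2C_1}\,(2^{-j}|\Omega|)^\delta$. Then $\mu(k_j)\le2^{-j}|\Omega|$ by induction. The $k_j$ increase to a finite limit $k_\infty$, and so $v\le e^Tk_\infty$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop}]
\emph{Existence.} Given $v\in L^2(Q_T)^P$, let $c_i$ solve \eqref{lin} with
\[
D=D_i,\qquad F=\pi_i(v)u_i,\qquad g=f_i(t,x,\pi(v)),\qquad v^0=c_i^0 .
\]
Here $|F|\le n|u_i|$, and $g$ is bounded independently of $v$. Thus $v\mapsto c$ is continuous on $L^2(Q_T)^P$, by dominated convergence. Its range is bounded in $\WW^P$, hence relatively compact in $L^2(Q_T)^P$. By Schauder's theorem it has a fixed point, which solves \eqref{trunc}.

Now let $c$ be any solution of \eqref{trunc}. Where $c_i<0$, we have $\pi_i(c)=0$ and therefore $f_i(t,x,\pi(c))\ge0$. Testing with $\min\{c_i,0\}$ gives $\Dt\|\min\{c_i,0\}\|_2^2\le0$, so $c_i\ge0$. By Lemma~\ref{lem:sup}, $c$ is bounded, so far by a constant depending on $n$.

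\smallskip
\emph{The $L^p$-estimate.} Let $p\ge4$ be even. Below, $C$ depends only on $p$ and \eqref{data}. Take $H$ and $M$ from Lemma~\ref{lem:H}, then $\eps$ from Lemma~\ref{lem:f}, and set
\[
z_i=\eps^ic_i,\qquad U=\sum_i|u_i| .
\]
Then $z_i$ solves \eqref{lin} with $D_i$, with a flux $F_i$ satisfying $|F_i|\le U|z|$, and with $g_i=\eps^if_i(t,x,\pi(c))$. Where $z\neq0$, \eqref{grad} allows us to take $\lambda_i=\pa_iH(z)/|z|^{p-1}$ in Lemma~\ref{lem:f}. Since $\pi_j(c)\le c_j$, we get
\[
\sum_i\pa_iH(z)\,g_i\le\frac{|z|^{p-1}}{\eps}\Big(1+\sum_jc_j\Big)\le C(1+|z|^p),
\]
and this is trivial where $z=0$. As $z$ is bounded, we may test the $i$-th equation with $\pa_iH(z)$ and use \eqref{chain}. By \eqref{hess} and $|\pa_{ij}H(z)|\le C|z|^{p-2}$,
\[
\Dt\int_\Omega H(z)+\dl\int_\Omega|z|^{p-2}|\nabla z|^2\le C\int_\Omega U|z|^{p-1}|\nabla z|+C\int_\Omega(1+|z|^p).
\]
The function $w=|z|^{p/2}$ satisfies $|\nabla w|^2\le\frac{p^2}4|z|^{p-2}|\nabla z|^2$. Young's inequality thus leads to
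\[
\Dt\int_\Omega H(z)+\frac{2\dl}{p^2}\|\nabla w\|_2^2\le C\big(1+\|w\|_2^2+\|Uw\|_2^2\big).
\]
We apply \eqref{drift} with small $\eta$ to the last term. Since $w^2\le pH(z)$,
\begin{equation}\label{gron}
\Dt\int_\Omega H(z)\le C\big(1+\|U(t)\|_r^{2/(1-\theta)}\big)\Big(1+\int_\Omega H(z)\Big).
\end{equation}
Gronwall's lemma gives $\sup_{t\le T}\|c(t)\|_p\le C$.

\smallskip
\emph{The $L^\infty$-estimate.} Choose $p$ so large that $p\ge\gamma\rho$ and $\frac1p+\frac1r\le\frac1\rho$. By H\"older's inequality and {\bf(H6)},
\begin{equation}\label{last}
\|\pi_i(c)u_i\|_\rho+\|f_i(t,\cdot,\pi(c))\|_\rho\le C\big(1+\|u_i(t)\|_r\big)\quad\text{for a.e. }t .
\end{equation}
A second use of Lemma~\ref{lem:sup} gives $c_i\le C_*$, now independently of $n$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\noindent\emph{Existence.} Take $n\ge C_*$ in Proposition~\ref{prop}. Then $\pi(c)=c$, so $c$ is a nonnegative weak solution of \eqref{sys} on $[0,T]$. By continuity in $L^2(\Omega)$, its final value again satisfies {\bf(H1)}. We can therefore solve successively on $[0,1],[1,2],\dots$ The pieces match at the integers and form a global nonnegative weak solution.

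Conversely, any nonnegative weak solution solves \eqref{trunc} on $Q_T$ as soon as $n\ge\max_i\|c_i\|_{L^\infty(Q_T)}$. Hence it satisfies $c_i\le C_*$. Then $c_iu_i$ and $f_i(t,x,c)$ are bounded in $L^2(Q_T)$ in terms of \eqref{data}, and Lions' theorem bounds $c_i$ in $\WW$. This proves \eqref{est}.

\medskip
\noindent\emph{Uniqueness.} Let $w$ be the difference of two weak solutions. Both are bounded on $Q_T$, so {\bf(L)} provides a Lipschitz constant $L$ for $f$ on a ball containing their values. Testing the equation for $w_i$ with $w_i$ gives
\[
\frac12\Dt\|w_i\|_2^2+\dl\|\nabla w_i\|_2^2\le\|Uw_i\|_2\|\nabla w_i\|_2+L\|w\|_2^2,
\]
where again $U=\sum_i|u_i|$. By Young's inequality, \eqref{drift} and summation over $i$,
\begin{equation}\label{uniq}
\Dt\|w\|_2^2\le C\big(1+\|U(t)\|_r^{2/(1-\theta)}\big)\|w\|_2^2 .
\end{equation}
Since $w(0)=0$, we conclude that $w=0$. \qed

\begin{remark}\label{rem}
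The following examples justify the conventions mentioned after Theorem~\ref{main}. In both, $P=N=1$, $\Omega=(0,1)$, $D_1=1$ and $u_1=0$.

(a) For $f=-ky$ with $k>0$ and $c^0=1$, we may take $Q=1$, $b=0$, $\gamma=1$. The solution is $e^{-kt}$, and the norm of $\pa_tc$ in \eqref{est} grows like $\sqrt k$. So $C$ has to depend on $C_f$.

(b) Regularity $f\in C^1(\R_+\times\Omega\times\R)$, with no uniformity near $\pa\Omega$, is enough for existence and \eqref{est} by Theorem~\ref{main}. It is not enough for uniqueness. Let $g=e^{-t}((t-x)^+)^2$, and let $v$ solve $\pa_tv-\pa_x^2v=g$ with zero Neumann and initial data. Then $v$ is positive and $C^1$ on $(0,\infty)\times\Omega$. Put $f=2gvy/(v^2+y^2)$ for $t>0$ and $f=0$ for $t=0$. This function is bounded, and it is $C^1$ because it vanishes for $t<x$. It satisfies {\bf(H4)--(H6)}, yet both $0$ and $v$ solve \eqref{sys} with $c^0=0$.
\end{remark}

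\section{Proof of Proposition \ref{ext}}

The condition on $r$ and $s$ is strict. We may thus assume that both are finite, and choose $\max\{2,N\}<\sigma<\rho<r$ with $\frac2s+\frac\sigma\rho<1$. We still have $u_i\in L^2(Q_T)^N$. Moreover $2/(1-\theta)<s$, so the coefficient in \eqref{gron} and \eqref{uniq} is integrable in time, and Gronwall's lemma applies as before.

It remains to check Lemma~\ref{lem:sup} under the weaker assumption $\|G\|_{L^s(0,T)}\le B$, which holds in both of its applications; see \eqref{last} for the second. By \eqref{ode} and H\"older's inequality in time,
\[
\|w(t)\|_2^2\le C\mu^{1-2/\rho}\int_0^te^{-a\mu^{-2/\sigma}(t-\tau)}G(\tau)^2\,d\tau\le CB^2\mu^{1+2\delta},
\]
where now $\delta=\frac1\sigma\big(1-\frac2s\big)-\frac1\rho>0$. The iteration over the levels $k_j$ is unchanged. \qed

\end{document}
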